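\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfzero}{\mathbf{0}}
\newcommand{\bfone}{\mathbf{1}}
\newcommand{\bic}{\boldsymbol{c}}
\newcommand{\bir}{\boldsymbol{r}}
\newcommand{\bis}{\boldsymbol{s}}
\newcommand{\biw}{\boldsymbol{w}}
\newcommand{\bix}{\boldsymbol{x}}
\newcommand{\biy}{\boldsymbol{y}}
\newcommand{\biz}{\boldsymbol{z}}
\newcommand{\bichi}{\boldsymbol{\chi}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Maximizing Monotone Submodular Functions\\ under Disjoint Knapsack Constraints}
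\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monotone submodular function can be maximized to within $1-1/e-\epsilon$ under a knapsack constraint, a matroid constraint, or a multiple knapsack constraint.
We ask whether this remains true when the ground set is split into arbitrarily many groups, each with its own knapsack.
This problem is equivalent to the generalized assignment problem with a submodular objective.
It also covers lattice submodular functions over a partition polymatroid.

The answer is no: a $0.584$-approximation requires exponentially many value queries.
We also give a polynomial-time $0.505$-approximation algorithm, improving the ratio $0.468$ given by continuous greedy.
The algorithm works over the integer lattice without the diminishing return property, and it allows any fixed number of resources per group.
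For three or more resources it is nearly optimal, because a $0.519$-approximation then requires exponentially many queries.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many maximization problems for monotone submodular functions have the same approximability.
Up to an arbitrarily small loss, the ratio $1-1/e$ is attainable under a cardinality constraint~\cite{NWF78}, a knapsack constraint~\cite{Sviridenko04}, a fixed number of knapsack constraints~\cite{KST13}, and a matroid constraint~\cite{CCPV11}.
No algorithm with polynomially many value queries does better~\cite{NW78}.
The same ratio is attainable when the chosen items must be packed into arbitrarily many bins, provided that an item has the same size in every bin~\cite{FKNRS20}.

In the \emph{submodular generalized assignment problem}, the size of an item may depend on the bin, and the goal is to maximize a monotone submodular function of the set of packed items.
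Making one copy of each item for each bin turns this into a problem with \emph{disjoint knapsack constraints}: the ground set is partitioned into groups, and each group has its own budget.
Such constraints arise whenever several agents contribute to a common objective and each pays for its own contribution.

They also arise over the integer lattice.
A function $f:\bbZ_+^E\to\bbR$ is \emph{lattice submodular} if $f(\bix)+f(\biy)\ge f(\bix\vee\biy)+f(\bix\wedge\biy)$ for all $\bix,\biy$.
It is \emph{DR-submodular} if it is also concave in each coordinate.
Soma and Yoshida~\cite{SY18} obtained the ratio $1-1/e-\epsilon$ in polynomial time for monotone DR-submodular functions under a polymatroid constraint.
For lattice submodular functions, they obtained it under one cardinality constraint.
Without concavity, a coordinate may be worthless until it receives many units, and then it behaves like a large knapsack item.
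Thus even a partition polymatroid, which puts a cardinality constraint on each group, leads to disjoint knapsack constraints.

The best guarantee we know for this problem comes from the method of Calinescu \emph{et al.}~\cite{CCPV11} for separable assignment problems.
It regards each feasible subset of a group as one element of a partition matroid and runs continuous greedy.
An $\alpha$-approximation for one group then gives the ratio $1-e^{-\alpha}-o(1)$, and $\alpha=1-1/e$ gives $0.468$.
To our knowledge, it was open whether $1-1/e$ can be attained, as it is in all the special cases above.

\subsection{Main Results}

Let $E$ be a set of size $n$, partitioned into nonempty groups $E_1,\dots,E_m$.
Each group has $d$ resources, where $d$ is fixed.
The input consists of a value oracle for a monotone lattice submodular function $f:\bbZ_+^E\to\bbR_+$, upper bounds $\bic\in\bbZ_+^E$, nonzero weight vectors $\biw_v\in\bbZ_+^d$ for $v\in E$, and budgets $\bir_j\in\bbN^d$.
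All numbers are encoded in binary.
The problem is
\begin{equation}\label{eq:problem}
\text{maximize } f(\bix)\quad\text{subject to}\quad \bfzero\le\bix\le\bic,\qquad \sum_{v\in E_j}\bix(v)\biw_v\le\bir_j\quad(j=1,\dots,m).
\end{equation}
The case $\bic=\bfone$ is the problem for set functions.
Our results are as follows.

\begin{description}
\item[Algorithm:]
For every fixed $d$, there is a randomized polynomial-time $0.505$-approximation algorithm for~\eqref{eq:problem} (Theorem~\ref{thm:algorithm}).

\item[Hardness for One Resource:]
For $d=1$, every $0.584$-approximation algorithm makes $2^{\Omega(\sqrt n)}$ queries (Theorem~\ref{thm:one}).
This holds for set functions with equal budgets and only two item sizes.
It also holds for lattice submodular functions over a partition polymatroid (Corollary~\ref{cor:lattice}).
Hence $1-1/e\approx0.632$ is unattainable for submodular generalized assignment, and the polymatroid theorem of~\cite{SY18} fails without DR-submodularity.

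\item[Hardness for Three Resources:]
For $d\ge3$, every $0.519$-approximation algorithm makes $2^{\Omega(\sqrt n)}$ queries (Theorem~\ref{thm:three}).
\end{description}

The optimal ratio therefore lies strictly between $1/2$ and $1-1/e$ for every fixed $d$.
We do not determine its exact value.
The remaining interval is $[0.505,0.584]$ for $d\le2$ and $[0.505,0.519]$ for $d\ge3$.
The degree of the running time is a very large constant, which we have not tried to reduce.

\subsection{Technical Contribution}

Our algorithm builds on two ideas.
One, due to Soma and Yoshida~\cite{SY18}, is to find step sizes by binary search.
The other is to run continuous greedy on an extension in which part of the solution advances deterministically.

\begin{description}
\item[Binary Search for Step Sizes:]
To handle functions that are not concave along a coordinate, Soma and Yoshida guess a value and search for the shortest step that attains it.
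We observe that these searches can all be made at the origin, before the algorithm starts.
They leave polynomially many steps, which we treat as knapsack items.

\item[An Extension with a Reserve:]
The method of~\cite{CCPV11} solves a new knapsack problem in every round, so it can lose a factor $1-1/e$ in every round.
In the extension of~\cite{SY18}, by contrast, progress accumulates in the integer part of the current point.
We add to the former method a component that resembles this integer part.
With a constant probability, a group uses a single \emph{reserve} set, which grows deterministically throughout the run.
If the small items of the optimum are still valuable given the reserve, then the next addition to the reserve gains a lot.
If they are not, then the reserve has already gained a lot.
Weighting the rounds suitably turns this dichotomy into a ratio above $1/2$.

\item[Hiding the Optimum Twice:]
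Our lower bounds hide one solution inside each group and another across the groups.
Under a matroid constraint, the losses from the two levels cannot accumulate.
They can here, because a large item excludes small items from its knapsack.
\end{description}

\subsection{Related Work}

For linear profits, Fleischer, Goemans, Mirrokni, and Sviridenko~\cite{FGMS11} obtained the ratio $1-1/e$ for generalized assignment, and Feige and Vondr\'ak~\cite{FV06} improved it slightly.
Chekuri and Kumar~\cite{CK04} studied maximum coverage with group budgets.
Fairstein, Kulik, Naor, Raz, and Shachnai~\cite{FKNRS20} obtained $1-1/e-\epsilon$ for the submodular multiple knapsack problem.
Theorem~\ref{thm:one} shows that their result cannot be extended to allow assignment restrictions.
Klimm and Knaack~\cite{KK26} recently studied an online version of submodular generalized assignment with random arrival order.

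Over the integer lattice, Soma, Kakimura, Inaba, and Kawarabayashi~\cite{SKIK14} gave a pseudo-polynomial $(1-1/e)$-approximation for one knapsack constraint.
Feldman and Karbasi~\cite{FK20} treated its continuous analogue.

Our reserve is filled by a greedy rule with multiplicative weights, following Azar and Gamzu~\cite{AG12}.
Giving different weights to different rounds is familiar from the distorted greedy analysis of Feldman~\cite{Feldman21}.
Our hard instances use the smoothing technique of Mirrokni, Schapira, and Vondr\'ak~\cite{MSV08} and Vondr\'ak~\cite{Vondrak13}.
We construct the smoothed functions explicitly; what is new is the way they are composed.

\subsection{Organization of This Paper}

Section~\ref{sec:pre} fixes notation and relates~\eqref{eq:problem} to its special cases.
Section~\ref{sec:algorithm} presents the algorithm.
Sections~\ref{sec:one} and~\ref{sec:three} prove the lower bounds for one and three resources.

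\section{Preliminaries}\label{sec:pre}

\paragraph{Notation.}
We write $[k]=\{1,\dots,k\}$ and $t_+=\max\{t,0\}$.
The unit vector of $v\in E$ is $\bichi_v$, and $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.
For a set function $h$, let $h(S\mid S')=h(S\cup S')-h(S')$.
The optimal value of~\eqref{eq:problem} is $\OPT$.
We assume $f(\bfzero)=0$, since subtracting $f(\bfzero)$ only makes approximation harder.
Approximation ratios refer to expected values.
Running times count oracle queries and real arithmetic operations, including exponentiation.

We use two known results.

\begin{lemma}[Hoeffding~\cite{Hoeffding63}]\label{lem:hoeffding}
Let $X$ be a sum of $k$ independent random variables, each confined to an interval of length $b$.
Then $\Pr[X\ge\E X+t]\le\exp(-2t^2/(kb^2))$ for $t>0$, and the same bound holds for the lower tail.
\end{lemma}

\begin{lemma}[Kulik, Shachnai, and Tamir~\cite{KST13}]\label{lem:kst}
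For fixed $d$ and $\epsilon>0$, there is a randomized polynomial-time $(1-1/e-\epsilon)$-approximation algorithm for maximizing a nonnegative monotone submodular set function, given by a value oracle, under $d$ knapsack constraints.
\end{lemma}

Choose $\epsilon$ so that the ratio is at least $0.6321$.
No output exceeds the optimum, so one run reaches $0.632$ times the optimum with probability at least $10^{-4}$.
The best of $O(\log(1/p))$ runs therefore does so with probability at least $1-p$.

\subsection{Generalized Assignment and Polymatroids}

Consider a generalized assignment instance with a monotone submodular objective $g$ on the items.
Let $E_j$ consist of the pairs $(u,j)$, where the weight of $(u,j)$ is the size of item $u$ in bin $j$.
Let the value of a set of pairs be the value under $g$ of the items that occur in it.
This function is monotone submodular.
Deleting repeated items turns a feasible set of pairs into a packing of the same value.
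Conversely, an instance of~\eqref{eq:problem} with $\bic=\bfone$ is an assignment instance in which an item fits only in the bin of its group.
The two problems are thus equivalent.

If $d=1$ and all weights equal $1$, the constraints of~\eqref{eq:problem} define a partition polymatroid.
Some restriction on the polymatroid is needed.

\begin{remark}
Take a graph without isolated vertices, and let $\rho(X)$ be the number of edges meeting the vertex set $X$.
The function $f(\bix)=|\{v:\bix(v)\ge\deg v\}|$ is monotone and lattice submodular.
The polymatroid of $\rho$ contains $\sum_{v\in S}(\deg v)\bichi_v$ exactly when $S$ is an independent set.
For general polymatroids, the problem is therefore NP-hard to approximate within a factor $n^{1-\epsilon}$~\cite{Zuckerman07}.
\end{remark}

\section{Approximation Algorithm}\label{sec:algorithm}

We first discretize the coordinates (Section~\ref{sec:steps}) and define the continuous extension (Section~\ref{sec:extension}).
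We then give two subroutines (Section~\ref{sec:subroutines}) and combine them (Section~\ref{sec:final}).
The parameters are
\begin{gather*}
\alpha=0.632,\qquad L=0.704,\qquad T=1000,\qquad \delta=L/T,\qquad \xi=10^{-4},\\
\theta=1000d,\qquad \gamma=10^{-6}/d,\qquad
\lambda_i=\frac{\delta}{1-0.196(1+\delta)^{T-i+1}}\quad(i\in[T]).
\end{gather*}

\begin{lemma}\label{lem:constants}
We have $\lambda_i\ge\delta$ for all $i$, $\ \sum_i\lambda_i\le0.991$, and $1-(1+\delta)^{-T}\ge0.5052$.
\end{lemma}
\begin{proof}
The function $\phi(t)=1/(1-0.196e^t)$ is increasing on $[0,L]$, with values between $1$ and $2$.
Since $1+\delta\le e^\delta$, we have $\delta\le\lambda_i\le\delta\phi((T-i+1)\delta)$.
Hence
\[
\sum_i\lambda_i\le\int_0^L\phi(t)\,dt+\delta\bigl(\phi(L)-\phi(0)\bigr)
\le L+\ln\frac{0.804}{1-0.196e^L}+0.0003\le0.991.
\]
Finally, $(1+\delta)^{-T}\le\exp(-L+L\delta/2)\le0.4948$.
\end{proof}

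\subsection{Choosing Step Sizes by Binary Search}\label{sec:steps}

Decrease each $\bic(v)$, if necessary, until $\bic(v)\bichi_v$ is feasible.
This does not change the feasible region.
Let $D=\max_v f(\bic(v)\bichi_v)$, so that $D\le\OPT$.
Lattice submodularity gives $f(\bix)\le\sum_v f(\bix(v)\bichi_v)\le nD$ for $\bix\le\bic$.
We may therefore assume $D>0$.

Set $\Delta=\xi D/n$.
For each $v\in E$ and each positive integer $l$ with $l\Delta\le f(\bic(v)\bichi_v)$, find by binary search the least $k$ with $f(k\bichi_v)\ge l\Delta$.
Call the pair $(v,k)$ an \emph{item}.
There are at most $n^2/\xi$ items, and finding them takes $O(n^2\log(1+\|\bic\|_\infty))$ queries.

Let $N$ be the set of items, and let $N_j$ consist of those with $v\in E_j$.
The \emph{size} of $u=(v,k)\in N_j$ is the nonzero vector $\bis(u)\in[0,1]^d$ obtained by dividing $k\biw_v$ coordinatewise by $\bir_j$.
Write $\bis(S)=\sum_{u\in S}\bis(u)$.
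A set $S\subseteq N$ is \emph{feasible} if $\bis(S\cap N_j)\le\bfone$ for every $j$.
Define
\[
\bix_S=\bigvee_{(v,k)\in S}k\bichi_v,\qquad g(S)=f(\bix_S).
\]
If $S$ is feasible, then so is $\bix_S$.

\begin{lemma}\label{lem:steps}
The function $g$ is monotone submodular, and some feasible $O\subseteq N$ satisfies $g(O)\ge\OPT-\xi D$.
\end{lemma}
\begin{proof}
Monotonicity is clear.
Submodularity follows from the properties of $f$, because $\bix_{S\cup S'}=\bix_S\vee\bix_{S'}$ and $\bix_{S\cap S'}\le\bix_S\wedge\bix_{S'}$.

Let $\bix^*$ be optimal.
For each $v$, put $l_v=\lfloor f(\bix^*(v)\bichi_v)/\Delta\rfloor$, and let $k_v\ge0$ be least with $f(k_v\bichi_v)\ge l_v\Delta$.
Then $k_v\le\bix^*(v)$, so $O=\{(v,k_v):k_v>0\}$ is a feasible set of items.
For every $\biy$ with $\biy(v)=k_v$, lattice submodularity gives
\[
f(\biy\vee\bix^*(v)\bichi_v)-f(\biy)\le f(\bix^*(v)\bichi_v)-f(k_v\bichi_v)<\Delta.
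\]
Raising the coordinates of $\bix_O$ to those of $\bix^*$, one at a time, thus increases $f$ by at most $n\Delta=\xi D$.
\end{proof}

We fix this set $O$ and put $O_j=O\cap N_j$.

\subsection{Continuous Extension with a Reserve}\label{sec:extension}

For each group $j$, the algorithm maintains a \emph{reserve} $R_j\subseteq N_j$ and \emph{blocks} $B_{j,1},\dots,B_{j,T}\subseteq N_j$.
All are initially empty.
Let $I_1,\dots,I_m$ be independent random indices with $\Pr[I_j=0]=1-L$ and $\Pr[I_j=i]=\delta$ for $i\in[T]$.
Define
\[
X_j=\begin{cases}R_j&\text{if }I_j=0,\\ B_{j,I_j}&\text{otherwise,}\end{cases}
\qquad\qquad
G=\E\Bigl[g\Bigl(\bigcup_jX_j\Bigr)\Bigr].
\]
If every reserve and every block is feasible, then sampling the indices gives a feasible solution of expected value $G$.
No further rounding is needed.

The \emph{local function} of group $j$ is
\begin{equation}\label{eq:local}
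h(S)=\E\Bigl[g\Bigl(S\Bigm|\bigcup_{j'\ne j}X_{j'}\Bigr)\Bigr]\qquad(S\subseteq N_j).
\end{equation}
It is monotone submodular, with $h(\emptyset)=0$.
The value $G$ equals $\E[h(X_j)]$ plus a term that does not depend on the sets of group $j$.

To estimate $h$, draw $K$ independent samples of $\bigcup_{j'\ne j}X_{j'}$, and let $\hat h$ be the corresponding average in~\eqref{eq:local}.
We use the same samples for every $S$, so $\hat h$ is also monotone submodular.
Put $\zeta=\xi\delta D/(4m)$.
Each sampled marginal lies in $[0,nD]$.
By Lemma~\ref{lem:hoeffding} and a union bound over at most $2^{|N|}$ sets, a polynomial value of $K$ ensures that
\begin{equation}\label{eq:estimate}
|\hat h(S)-h(S)|\le\zeta\quad\text{for all }S\subseteq N_j
\end{equation}
with probability at least $1-\xi/(2mT)$.

\subsection{Building Blocks and Extending the Reserve}\label{sec:subroutines}

An item is \emph{small} if every coordinate of its size is at most $\gamma$, and \emph{large} otherwise.
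A feasible subset of $N_j$ contains at most $d/\gamma$ large items.
Let $A_j$ and $Z_j$ be the sets of large and small items of $O_j$, respectively.

Blocks are built by partial enumeration, as shown in Algorithm~\ref{alg:block}.

\begin{algorithm}[ht]
\caption{\textsf{Block}$(\hat h,j)$}\label{alg:block}
\begin{algorithmic}[1]
\REQUIRE A monotone submodular function $\hat h$ on the subsets of $N_j$.
\ENSURE A feasible set $B\subseteq N_j$.
\FOR{each feasible set $A\subseteq N_j$ of large items}
\STATE Use Lemma~\ref{lem:kst} to find $S_A\subseteq N_j\setminus A$ with $\bis(S_A)\le\bfone-\bis(A)$ that is an $\alpha$-approximate maximizer of $\hat h(\cdot\mid A)$, with failure probability at most $\xi/(2mT)$.
\ENDFOR
\RETURN the set $A\cup S_A$ with the largest value of $\hat h$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:block}
\textsf{Block} runs in polynomial time.
With probability at least $1-\xi/(2mT)$, its output $B$ satisfies
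\begin{equation}\label{eq:block}
\hat h(B)\ge\hat h(A_j)+\alpha\,\hat h(Z_j\mid A_j).
\end{equation}
\end{lemma}
\begin{proof}
There are at most $(|N|+1)^{d/\gamma}$ iterations.
In the iteration with $A=A_j$, the set $Z_j$ is a feasible choice for $S_A$.
\end{proof}

The reserve receives only small items.
Given a reserve $R$, define the \emph{price} of an item $u$ by
\[
p_R(u)=\frac{1}{\Phi(R)}\sum_{t=1}^d e^{\theta\bis(R)(t)}\,\bis(u)(t),
\qquad\text{where}\quad
\Phi(R)=\sum_{t=1}^d e^{\theta\bis(R)(t)}.
\]
The price is a weighted average of the coordinates of $\bis(u)$, and for $d=1$ it is simply the size.
It is positive, it is at most $\gamma$ for a small item, and $\sum_{u\in Z_j}p_R(u)\le1$.
Algorithm~\ref{alg:extend} spends about $\lambda$ on the items with the best gain per unit price.

\begin{algorithm}[ht]
\caption{\textsf{Extend}$(\hat h,j,R,\lambda)$}\label{alg:extend}
\begin{algorithmic}[1]
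\REQUIRE A monotone submodular function $\hat h$, a set $R\subseteq N_j$, and $\lambda>0$.
\ENSURE A superset of $R$.
\STATE $P\leftarrow0$.
\WHILE{$P<\lambda$ and $N_j\setminus R$ contains a small item}
\STATE Choose a small item $u\in N_j\setminus R$ maximizing $\hat h(\{u\}\mid R)/p_R(u)$.
\STATE $P\leftarrow P+p_R(u)$, and then $R\leftarrow R\cup\{u\}$.
\ENDWHILE
\RETURN $R$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:extend}
\textsf{Extend} has the following properties.
\begin{itemize}
\item[(1)] If its input is $R$ and its output is $R'$, then $\hat h(R'\mid R)\ge\lambda\,\hat h(Z_j\mid R')$.
\item[(2)] A set obtained from $\emptyset$ by successive calls with parameters $\lambda_1,\dots,\lambda_T$ is feasible, even if $\hat h$ changes between the calls.
\end{itemize}
\end{lemma}
\begin{proof}
(1) If the small items are exhausted, then $Z_j\subseteq R'$ and the claim is trivial.
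Otherwise, the prices paid sum to at least $\lambda$.
Suppose that $u$ is added to the current set $S$, and let $\tau=\hat h(\{u\}\mid S)/p_S(u)$.
By submodularity and the choice of $u$,
\[
\hat h(Z_j\mid R')\le\hat h(Z_j\mid S)\le\sum_{u'\in Z_j\setminus S}\hat h(\{u'\}\mid S)\le\tau\sum_{u'\in Z_j}p_S(u')\le\tau.
\]
Thus every addition gains at least its price times $\hat h(Z_j\mid R')$.
Summing over the additions proves (1).

(2) We have $e^x\le1+(1+\theta\gamma)x$ for $0\le x\le\theta\gamma$, because $\theta\gamma\le1$.
Adding a small item $u$ to $S$ therefore increases $\ln\Phi$ by at most $\theta(1+\theta\gamma)p_S(u)$.
Initially $\Phi=d$, and the $i$-th call pays at most $\lambda_i+\gamma$.
By Lemma~\ref{lem:constants}, every coordinate of the final size is at most
\[
\frac{\ln\Phi}{\theta}\le\frac{\ln d}{\theta}+(1+\theta\gamma)\Bigl(\sum_i\lambda_i+T\gamma\Bigr)\le0.001+1.001\cdot0.992<1.\qedhere
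\]
\end{proof}

\subsection{Final Algorithm}\label{sec:final}

Algorithm~\ref{alg:main} runs for $T$ rounds.
In each round, every group fills one block and extends its reserve.

\begin{algorithm}[ht]
\caption{Disjoint Knapsack Constraints/Lattice Submodular}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE An instance of~\eqref{eq:problem}.
\ENSURE A feasible vector.
\STATE Construct the items as in Section~\ref{sec:steps}, and set all reserves and blocks to $\emptyset$.
\FOR{$i=1,\dots,T$}
\FOR{$j=1,\dots,m$}
\STATE Form an estimate $\hat h$ of the current local function of group $j$, using fresh samples.
\STATE $B_{j,i}\leftarrow\textsf{Block}(\hat h,j)$ and $R_j\leftarrow\textsf{Extend}(\hat h,j,R_j,\lambda_i)$.
\ENDFOR
\ENDFOR
\STATE Sample $I_1,\dots,I_m$ afresh, and let $S=\bigcup_jX_j$.
\RETURN $\bix_S$.
\end{algorithmic}
\end{algorithm}

Call a run \emph{good} if~\eqref{eq:estimate} and~\eqref{eq:block} hold in all $mT$ iterations.
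A run is good with probability at least $1-\xi$.
We fix a good run, so that expectations below are over the indices $I_j$ only.

Let $h_{j,i}$ be the local function of group $j$ when it is processed in round $i$.
Let $R_{j,i}$, $X_{j,i}$, and $G_i$ be the values of $R_j$, $X_j$, and $G$ at the end of round $i$.
Put $R_{j,0}=\emptyset$ and $G_0=0$, and define
\[
b_i=\sum_jh_{j,i}(B_{j,i}),\qquad q_i=\sum_jh_{j,i}(R_{j,i}\mid R_{j,i-1}).
\]
Processing group $j$ in round $i$ changes $X_j$ only if $I_j=i$ or $I_j=0$.
Consequently,
\begin{equation}\label{eq:gain}
G_i-G_{i-1}=\delta b_i+(1-L)q_i.
\end{equation}
For fixed indices, the sets $X_j$ only grow.
By submodularity of $g$, the marginal $h_{j,i}(S\mid S')$ is therefore nonincreasing in $i$ for all $S,S'\subseteq N_j$.

The next lemma bounds the distance to the optimum by three terms: the gain of the new blocks, the current gain of the reserves, and the total gain of the reserves so far.

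\begin{lemma}\label{lem:round}
Let $\Omega=g(O)-\xi D$.
For every $i\in[T]$,
\[
\Omega-G_i\le b_i+\frac{1-\alpha}{\lambda_i}\,q_i+(L-\alpha)\sum_{l=1}^{i}q_l.
\]
\end{lemma}
\begin{proof}
Let $X=\bigcup_jX_{j,i}$.
Monotonicity and submodularity give $g(O)-g(X)\le\sum_jg(O_j\mid X)$.
The sets of the other groups at the end of round $i$ contain those used to define $h_{j,i}$, and they are independent of $I_j$.
Hence
\begin{equation}\label{eq:upper}
g(O)-G_i\le\sum_j\E\bigl[h_{j,i}(O_j\mid X_{j,i})\bigr].
\end{equation}

Fix $j$.
Write $h=h_{j,i}$ and $R=R_{j,i}$, and put
\[
a=h(A_j),\qquad z=h(Z_j\mid A_j),\qquad y=h(Z_j\mid R).
\]
By submodularity, $h(O_j\mid X_{j,i})\le a+z$ always holds, and $h(O_j\mid R)\le a+y$.
Moreover, $z\le h(Z_j)\le h(R)+y$.
Since $X_{j,i}=R$ when $I_j=0$, and since $L\ge\alpha$, we obtain
\begin{align}
\E[h(O_j\mid X_{j,i})]
&\le a+Lz+(1-L)y\notag\\
&\le(a+\alpha z)+(1-\alpha)y+(L-\alpha)h(R).\label{eq:three}
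\end{align}

We bound the three terms in turn.
Note that $a+\alpha z=(1-\alpha)h(A_j)+\alpha h(O_j)$.
Thus~\eqref{eq:estimate} and~\eqref{eq:block} give
\[
a+\alpha z\le h(B_{j,i})+2\zeta.
\]
Lemma~\ref{lem:extend}(1) and~\eqref{eq:estimate} give
\[
y\le\frac{h(R_{j,i}\mid R_{j,i-1})+2\zeta}{\lambda_i}+2\zeta.
\]
Finally, the marginals of the local functions are nonincreasing over time, so
\[
h(R)=\sum_{l=1}^ih_{j,i}(R_{j,l}\mid R_{j,l-1})\le\sum_{l=1}^ih_{j,l}(R_{j,l}\mid R_{j,l-1}).
\]
Substitute these bounds into~\eqref{eq:three}.
Since $\lambda_i\ge\delta$, the terms involving $\zeta$ total at most $4\zeta/\delta=\xi D/m$.
Summing over $j$ and applying~\eqref{eq:upper} proves the lemma.
\end{proof}

\begin{theorem}\label{thm:algorithm}
For every fixed $d$, Algorithm~\ref{alg:main} runs in polynomial time and returns a feasible vector of expected value at least $0.505\,\OPT$.
\end{theorem}
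\begin{proof}
The blocks are feasible by construction, and the reserves are feasible by Lemma~\ref{lem:extend}(2).
The time bound follows from Lemma~\ref{lem:block} and the bounds on $|N|$ and $K$.

Consider a good run.
Multiply the inequality of Lemma~\ref{lem:round} by $\delta$, and eliminate $b_i$ using~\eqref{eq:gain}:
\[
\delta\Omega\le(1+\delta)G_i-G_{i-1}+\Bigl(\frac{(1-\alpha)\delta}{\lambda_i}-(1-L)\Bigr)q_i+\delta(L-\alpha)\sum_{l=1}^iq_l.
\]
Multiply this by $(1+\delta)^{i-1}$ and sum over $i\in[T]$.
The left side becomes $((1+\delta)^T-1)\Omega$, and the terms in $G_i$ telescope to $(1+\delta)^TG_T$.
The coefficient of $q_i$ in the sum is
\[
(1+\delta)^{i-1}\Bigl[\frac{(1-\alpha)\delta}{\lambda_i}-(1-L)+(L-\alpha)\bigl((1+\delta)^{T-i+1}-1\bigr)\Bigr].
\]
By the definition of $\lambda_i$, it equals
\[
(1+\delta)^T\bigl[(L-\alpha)-0.196(1-\alpha)\bigr]=(1+\delta)^T(0.072-0.072128)<0.
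\]
Every $q_i$ is nonnegative, so Lemmas~\ref{lem:constants} and~\ref{lem:steps} yield
\[
G_T\ge\bigl(1-(1+\delta)^{-T}\bigr)\Omega\ge0.5052\,(1-2\xi)\,\OPT.
\]
The run is good with probability at least $1-\xi$, and $0.5052\,(1-2\xi)(1-\xi)>0.505$.
\end{proof}

\section{Hardness for One Resource}\label{sec:one}

In this section and the next, we construct set functions and normalize all budgets to $1$.
We fix
\[
\eta=10^{-5},\qquad M=\lceil2\ln(1/\eta)/\eta\rceil,
\]
and let an integer $k$ tend to infinity.
Section~\ref{sec:hiding} develops the tools for both lower bounds, and Section~\ref{sec:instance} gives the first instance.

\subsection{Hiding a Solution}\label{sec:hiding}

Call a function $F$ on a product of two intervals \emph{admissible} if it is nondecreasing and $F(\biz+\biy)-F(\biz)$ is nonincreasing in $\biz$ for every $\biy\ge\bfzero$.
It suffices to check the second condition when $\biy$ is parallel to a coordinate axis.

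\begin{lemma}\label{lem:compose}
Let $F$ be admissible, and let $g_1,g_2$ be monotone submodular set functions whose values lie in its domain.
Then $S\mapsto F(g_1(S),g_2(S))$ is monotone submodular.
\end{lemma}
\begin{proof}
Monotonicity is clear.
Let $S\subseteq S'$ and $u\notin S'$.
Let $\biz$ and $\biz'$ be the values of $(g_1,g_2)$ at $S$ and $S'$, and let $\biy$ and $\biy'$ be their increments when $u$ is added.
Then $\biz\le\biz'$ and $\bfzero\le\biy'\le\biy$.
Hence
\[
F(\biz'+\biy')-F(\biz')\le F(\biz+\biy')-F(\biz)\le F(\biz+\biy)-F(\biz).\qedhere
\]
\end{proof}

For $x,y\ge0$, define
\[
\sigma(x)=\begin{cases}e^{-x}&\text{if }x\le\eta,\\ e^{-\eta}(1+\eta-x)_+&\text{if }x>\eta,\end{cases}
\qquad
\begin{aligned}
\Psi(x,y)&=\min\{1-\eta,\ 1-\sigma(x)e^{-y}\},\\
\psi(x)&=\min\{1-\eta,\ 1-e^{-x}\}.
\end{aligned}
\]
Beyond $\eta$, the function $\sigma$ follows the tangent of $e^{-x}$ until it reaches zero.
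It is therefore convex and nonincreasing, with $0\le\sigma(x)\le e^{-x}$.
It follows that $1-\sigma(x)e^{-y}$ is admissible.
Truncation by a constant preserves monotone submodularity, so the conclusion of Lemma~\ref{lem:compose} also holds for $\Psi$.
We shall use
\begin{equation}\label{eq:values}
\Psi(1,0)=1-\eta,\qquad\Psi(1-\eta,0)\ge1-2\eta,\qquad\psi(1)=1-1/e,\qquad\psi(x)\le x.
\end{equation}

\begin{lemma}\label{lem:hide}
Consider a fixed array with at most $2k$ rows, $M$ columns, and entries in $[0,1/k]$.
Choose one entry from each row, uniformly and independently.
Let $x$ be the sum of the chosen entries and $y$ the sum of the others.
Then $\Psi(x,y)=\psi(x+y)$ with probability at least $1-e^{-k\eta^2/4}$.
\end{lemma}
\begin{proof}
The sum $x+y$ is not random.
If it is at least $\ln(1/\eta)$, then both sides equal $1-\eta$, because $\sigma(x)\le e^{-x}$.
Otherwise, $\E x=(x+y)/M\le\eta/2$.
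Lemma~\ref{lem:hoeffding} then gives $\Pr[x>\eta]\le e^{-k\eta^2/4}$, and the two sides agree whenever $x\le\eta$.
\end{proof}

A \emph{gadget} is a set $U$ of $kM$ items, arranged in $k$ rows of length $M$.
Its \emph{hidden set} $H$ contains one uniformly random item from each row, chosen independently.
For any set $S$ of items, define
\[
\varphi(S)=\Psi\Bigl(\frac{|S\cap H|}{k},\frac{|S\cap(U\setminus H)|}{k}\Bigr),\qquad
\varphi^\circ(S)=\psi\Bigl(\frac{|S\cap U|}{k}\Bigr).
\]
The function $\varphi$ is monotone submodular, takes values in $[0,1]$, and satisfies $\varphi(H)=1-\eta$.
The function $\varphi^\circ$ does not depend on $H$.
For every fixed $S$, Lemma~\ref{lem:hide} shows that $\varphi(S)\ne\varphi^\circ(S)$ with probability at most $e^{-k\eta^2/4}$.

We convert such statements into query bounds by the usual indistinguishability argument.

\begin{lemma}\label{lem:queries}
Suppose that for every $k$ we have $n=\Theta(k^2)$ items with fixed sizes and groups, a random monotone submodular function $g$ with values in $[0,1]$, and a fixed function $g^\circ$.
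Assume the following for a constant $\rho$.
\begin{itemize}
\item[(1)] For every outcome of $g$, some feasible set has value at least $1-2\eta$.
\item[(2)] For every fixed set $S$, we have $\Pr[g(S)\ne g^\circ(S)]=O(k)\,e^{-k\eta^2/4}$, uniformly in $S$.
\item[(3)] Every feasible set $S$ satisfies $g^\circ(S)\le\rho$.
\end{itemize}
Then every algorithm whose ratio is a constant greater than $\rho/(1-2\eta)$ makes $2^{\Omega(\sqrt n)}$ queries.
\end{lemma}
\begin{proof}
Consider an algorithm that makes at most $Q=e^{k\eta^2/8}$ queries, and fix its random bits.
Simulate it for at most $Q$ queries, answering with $g^\circ$.
This determines at most $Q+1$ sets, namely the queries and the output, independently of $g$.
By (2), with probability $1-o(1)$ the functions $g$ and $g^\circ$ agree on all these sets.
In that event, the run on $g$ is the simulated run, and its output has value at most $\rho$ by (3).

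Averaging over the random bits and over $g$, the expected output value is at most $\rho+o(1)$.
This bound must then hold for some fixed $g$, and (1) completes the proof.
\end{proof}

\subsection{The Instance}\label{sec:instance}

We need one more admissible function, which hides a division of the groups into two classes.
For $x,y\in[0,1]$, let
\[
\Gamma(x,y)=1-\Bigl(1-\frac{x+y}{2}\Bigr)^2+\Bigl(\frac{|x-y|}{2}-\eta\Bigr)_+^2.
\]
For $\eta=0$, this would be $1-(1-x)(1-y)$.

\begin{lemma}\label{lem:gamma}
The function $\Gamma$ is admissible and takes values in $[0,1]$.
Moreover, $\Gamma(1-\eta,0)\ge1-2\eta$.
\end{lemma}
\begin{proof}
Let $\kappa(t)=\operatorname{sgn}(t)(|t|-\eta)_+$, which is nondecreasing and $1$-Lipschitz.
The function $\Gamma$ is continuously differentiable, and
\[
\frac{\partial\Gamma}{\partial x}=1-\frac{x+y}{2}+\kappa\Bigl(\frac{x-y}{2}\Bigr).
\]
This derivative is nonincreasing in both variables, and it is at least $1-\max\{x,y\}\ge0$.
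The same holds for the other derivative by symmetry, so $\Gamma$ is admissible.
Finally, $\Gamma(0,0)=0$, $\Gamma(1,1)=1$, and $\Gamma(1-\eta,0)=(1-\eta)^2+\eta^2$.
\end{proof}

There are $2k$ groups, arranged in $k$ pairs.
Group $j$ contains $M$ \emph{large} items of size $1$ and a gadget of \emph{small} items of size $1/k$.
Denote the functions of this gadget by $\varphi_j$ and $\varphi_j^\circ$.
A feasible set thus takes from each group either one large item or at most $k$ small items.

In addition to the hidden sets of the gadgets, we make the following uniform and independent choices.
In each group, one large item is \emph{marked}.
In each pair, one group is put in a class $C_1$ and the other in a class $C_2$.

For a set $S$, let $\ell(S)$ be its number of large items and $\ell^*(S)$ its number of marked items.
Define
\[
g(S)=\frac12\,\Psi\Bigl(\frac{\ell^*(S)}{k},\frac{\ell(S)-\ell^*(S)}{k}\Bigr)
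+\frac12\,\Gamma\Bigl(\frac1k\sum_{j\in C_1}\varphi_j(S),\ \frac1k\sum_{j\in C_2}\varphi_j(S)\Bigr).
\]
By Lemmas~\ref{lem:compose} and~\ref{lem:gamma}, $g$ is monotone submodular, with values in $[0,1]$.
The reference function is
\[
g^\circ(S)=\frac12\,\psi\Bigl(\frac{\ell(S)}{k}\Bigr)+\frac12\bigl(1-(1-\mu(S))^2\bigr),
\qquad\text{where}\quad
\mu(S)=\frac1{2k}\sum_j\varphi_j^\circ(S).
\]

\begin{lemma}\label{lem:one-value}
Every feasible set $S$ satisfies $g^\circ(S)\le0.58397$.
\end{lemma}
\begin{proof}
Let $p$ be the fraction of groups from which $S$ takes no large item, and put $c=1-1/e$.
Then $\ell(S)/k=2(1-p)$, and $\mu(S)\le cp$ by~\eqref{eq:values}.
Hence
\[
g^\circ(S)\le1-\tfrac12\bigl(e^{-2(1-p)}+(1-cp)^2\bigr).
\]
Let $\beta=0.65$ and $\nu=c\beta$.
We use the tangent bounds $e^{-t}\ge\nu(1-t-\ln\nu)$ and $t^2\ge2\beta t-\beta^2$.
The terms in $p$ cancel, leaving
\[
e^{-2(1-p)}+(1-cp)^2\ge2\beta-\beta^2-\nu(1+\ln\nu)\ge0.8775-0.04543=0.83207.\qedhere
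\]
\end{proof}

\begin{theorem}\label{thm:one}
For $d=1$, every randomized $0.584$-approximation algorithm for~\eqref{eq:problem} makes $2^{\Omega(\sqrt n)}$ value queries.
This holds even for set functions with equal budgets and two item sizes.
\end{theorem}
\begin{proof}
There are $2kM(k+1)$ items.
We check the conditions of Lemma~\ref{lem:queries}.

For (1), take the hidden set from every group in $C_1$ and the marked item from every group in $C_2$.
This set is feasible.
Its value is $\frac12\Psi(1,0)+\frac12\Gamma(1-\eta,0)\ge1-2\eta$.

For (2), fix $S$.
Apply Lemma~\ref{lem:hide} to the $2k$ gadgets and to the array whose rows are the large items of the groups.
Except with probability $(2k+1)e^{-k\eta^2/4}$, we have $\varphi_j(S)=\varphi_j^\circ(S)$ for all $j$, and the first terms of $g(S)$ and $g^\circ(S)$ agree.
Next consider
\[
Y=\frac1{2k}\Bigl(\sum_{j\in C_1}\varphi_j^\circ(S)-\sum_{j\in C_2}\varphi_j^\circ(S)\Bigr).
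\]
This is a sum of $k$ independent variables of mean zero, one for each pair, each lying in $[-\frac1{2k},\frac1{2k}]$.
By Lemma~\ref{lem:hoeffding}, $\Pr[|Y|>\eta]\le2e^{-2k\eta^2}$.
If this event does not occur either, then the last summand in the definition of $\Gamma$ vanishes, and $g(S)=g^\circ(S)$.

Condition (3) holds with $\rho=0.58397$ by Lemma~\ref{lem:one-value}, and $\rho/(1-2\eta)<0.584$.
\end{proof}

\begin{corollary}\label{cor:lattice}
The same lower bound holds for maximizing a monotone lattice submodular function over a partition polymatroid.
\end{corollary}
\begin{proof}
Use one coordinate of weight $1$ for each item, and give every group the budget $k$.
Set $\bic(u)=k$ for a large item and $\bic(u)=1$ for a small one.
Let $S(\bix)=\{u:\bix(u)\ge\bic(u)\}$ and $f(\bix)=g(S(\bix))$.
The map $S(\cdot)$ sends $\vee$ and $\wedge$ to union and intersection, so $f$ is monotone and lattice submodular.
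It maps the feasible vectors onto the feasible sets, and a query to $f$ is answered by one query to $g$.
\end{proof}

\section{Hardness for Three Resources}\label{sec:three}

With three resources, a large item can determine which small items may accompany it.
We use this to hide the optimum among many classes within every group.

There are $k$ groups, each with $M$ classes of items.
Class $l$ of group $j$ consists of one large item $u_{j,l}$ and a gadget of small items, with functions $\varphi_{j,l}$ and $\varphi_{j,l}^\circ$.
Let $\Lambda=3k$.
In class $l$, the small items and the large item have the respective sizes
\[
\bigl(1/k,\ \Lambda^{-l},\ \Lambda^{l-M-1}\bigr)
\qquad\text{and}\qquad
\bigl(0,\ 1-k\Lambda^{-l},\ 1-k\Lambda^{l-M-1}\bigr).
\]
After scaling by $k\Lambda^M$, these are integers with $O(\log k)$ bits.

\begin{lemma}\label{lem:three-feasible}
A feasible subset of a group contains at most $k$ small items and at most one large item.
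If it contains a large item, then all its small items belong to the class of that item.
A large item together with any $k$ small items of its class is feasible.
\end{lemma}
\begin{proof}
The first resource bounds the number of small items.
Every large item uses at least $2/3$ of the second resource, so two large items do not fit together.
The large item of class $l$ leaves the capacity $(1,k\Lambda^{-l},k\Lambda^{l-M-1})$, which is the size of $k$ small items of class $l$.
A small item of a lower class needs at least $3k\Lambda^{-l}$ of the second resource.
A small item of a higher class needs at least $3k\Lambda^{l-M-1}$ of the third.
\end{proof}

Define
\[
v_{j,l}(S)=\frac{e^{-1}\,|S\cap\{u_{j,l}\}|+\varphi_{j,l}(S)}{k(1+e^{-1})}\in[0,1/k],
\]
and define $v_{j,l}^\circ$ in the same way from $\varphi_{j,l}^\circ$.
For each group $j$, choose a class $l(j)$ uniformly, independently of all other choices.
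Let
\[
g(S)=\Psi\Bigl(\sum_jv_{j,l(j)}(S),\ \sum_j\sum_{l\ne l(j)}v_{j,l}(S)\Bigr),
\qquad
g^\circ(S)=\psi\Bigl(\sum_{j,l}v_{j,l}^\circ(S)\Bigr).
\]
By Lemma~\ref{lem:compose}, $g$ is monotone submodular.

\begin{theorem}\label{thm:three}
For every $d\ge3$, every randomized $0.519$-approximation algorithm for~\eqref{eq:problem} makes $2^{\Omega(\sqrt n)}$ value queries, even for set functions.
\end{theorem}
\begin{proof}
It suffices to take $d=3$, since further resources can be left unused.
There are $kM(kM+1)$ items, and we again check the conditions of Lemma~\ref{lem:queries}.

For (1), take from each group $j$ the large item and the hidden set of class $l(j)$.
This set is feasible by Lemma~\ref{lem:three-feasible}.
The first argument of $\Psi$ is then at least $1-\eta$, so its value is at least $1-2\eta$ by~\eqref{eq:values}.

For (2), fix $S$.
Except with probability $kMe^{-k\eta^2/4}$, we have $v_{j,l}(S)=v_{j,l}^\circ(S)$ for all $j$ and $l$.
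Now apply Lemma~\ref{lem:hide} to the fixed array $(v_{j,l}^\circ(S))_{j,l}$ and the random choices $l(j)$.
It gives $g(S)=g^\circ(S)$, except with a further probability of $e^{-k\eta^2/4}$.

For (3), let $S$ be feasible, and consider a group $j$.
We use Lemma~\ref{lem:three-feasible} and~\eqref{eq:values}.
If $S$ takes a large item from this group, then only one class contributes, and the numerator of its value $v_{j,l}^\circ(S)$ is at most $e^{-1}+\psi(1)=1$.
Otherwise, $S$ takes at most $k$ small items, and $\psi(x)\le x$ shows that the numerators sum to at most $1$.
Therefore $\sum_{j,l}v_{j,l}^\circ(S)\le e/(e+1)$, and
\[
g^\circ(S)\le1-e^{-e/(e+1)}<0.5187.
\]
Since $0.5187/(1-2\eta)<0.519$, the theorem follows.
\end{proof}

\end{document}
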